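\documentclass[11pt,twoside]{amsart}
\usepackage{latexsym,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Universality of ideal minimally non-packing clutters]
{Ideal minimally non-packing clutters are universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C$ be a clutter on $n$ vertices all of whose minors have the
K\"onig property. We show that $\C$ is a minor of an ideal minimally
non-packing clutter $\Q$ on $16n+6$ vertices. The edges of $\Q$ are the
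minimal vertex covers of an unmixed clutter with a perfect matching of
K\"onig type. It follows that the number of ideal minimally non-packing
clutters grows doubly exponentially with the number of vertices. If the
edge ideal of $\C$ is normally torsion-free, then so is every proper
minor of the edge ideal $J$ of $\Q$. In this case we determine the
symbolic powers of $J$ and the associated primes of its ordinary powers.
All these obstructions have covering number two. We also prove that
every ideal minimally non-packing clutter with covering number three,
if one exists, has a cycle of length $3$.
\end{abstract}

\maketitle

\section{Introduction}

A {\it clutter\/} $\C$ on a finite vertex set $V$ is a family of pairwise
incomparable subsets of $V$, its {\it edges}. A set of vertices is
{\it dependent\/} if it contains an edge, and is a {\it vertex cover\/} if
it meets all edges. We write $\tau(\C)$ for the {\it covering number}, the
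least size of a vertex cover, and $\nu(\C)$ for the largest number of
pairwise disjoint edges. The {\it K\"onig property\/} is the equality
$\tau(\C)=\nu(\C)$. The {\it deletion\/} $\C\setminus v$ consists of the
edges that avoid $v$, and the {\it contraction\/} $\C/v$ consists of the
minimal sets of the form $e\setminus\{v\}$, where $e$ is an edge. Both have
vertex set $V\setminus\{v\}$. A {\it minor\/} is the result of a sequence of
these operations, and it is {\it proper\/} if the sequence is not empty.

One says that $\C$ has the {\it packing property\/} if all its minors have
the K\"onig property. It has the {\it max-flow min-cut property\/} if the
K\"onig equality holds for all non-negative integer vertex weights (see
Section~\ref{exchange}). It is {\it ideal\/} if the polyhedron
$$
\textstyle\{u\in\mathbb{R}^V\,\vert\ u\geq 0,\ \sum_{v\in e}u_v\geq 1
\mbox{ for every edge }e\}
$$
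has integral vertices. The max-flow min-cut property implies the packing
property, and by a theorem of Lehman the packing property implies
idealness \cite{lehman,cornu-book}. Conforti and Cornu\'ejols \cite{CC}
conjectured that the first implication is an equivalence. In commutative
algebra this is the {\it packing problem}. Indeed, the {\it edge ideal\/}
$I=I(\C)$, generated by the monomials $\prod_{v\in e}v$, satisfies
$I^{(k)}=I^k$ for all $k$, i.e., is {\it normally torsion-free}, exactly
when $\C$ has the max-flow min-cut property \cite{GVV,hhtz}.

The excluded minors for the packing property are the {\it minimally
non-packing\/} clutters: they fail the K\"onig property while all their
proper minors have it. Lehman's theorem gives strong information on the
non-ideal ones. Cornu\'ejols, Guenin and Margot \cite{CGM} proposed to
attack the packing problem through the ideal ones. They showed that it
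would follow from their {\it $\tau=2$ conjecture}, which says that every
ideal minimally non-packing clutter has covering number two. The
corresponding algebraic objects, ideals that are minimally not normally
torsion-free, were studied by H\`a and Morey \cite{ha-morey}; see also
\cite[Problem~5.14]{FHM}.

Among binary clutters the only obstruction is $Q_6$, the clutter of
triangles of $K_4$ \cite{seymour}. An infinite class and thirteen small
examples appear in \cite{CGM}. Abdi, Cornu\'ejols and Pashkovich
\cite{ACP} reduced such clutters further by identifying vertices. Abdi,
Cornu\'ejols, Guri\v canov\'a and Lee \cite{cuboids} found over $700$ new
examples on at most $14$ vertices, and infinite families are studied in
\cite{resistant,ACS}. We ask how much structure the whole class can
have. Our main result is that its proper minors are subject to no
restriction beyond the one in the definition.

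\medskip

\noindent{\bf Theorem~\ref{universal}.} Let $\C$ be a clutter on
$n\geq1$ vertices. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\C$ has the packing property.
\item[(b)] $\C$ is a proper minor of an ideal minimally non-packing
clutter.
\item[(c)] $\C$ is a proper minor of an ideal minimally non-packing
cuboid $\Q$ on $16n+6$ vertices.
\end{itemize}
If $\C$ has the max-flow min-cut property, then $\Q$ can be chosen so
that all its proper minors have this property.

\medskip

Here a {\it cuboid\/} \cite{ACP,cuboids} is a clutter whose vertices are
partitioned into pairs so that every edge has exactly one vertex in each
pair. As a consequence, for large $N$ there are at least
$2^{2^{N/32-4}}$ non-isomorphic ideal minimally non-packing clutters on at
most $N$ vertices (Corollary~\ref{count}). The number of all clutters has
the same doubly exponential order of growth. The theorem is analogous to
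the result of Mayhew, Newman and Whittle on the excluded minors for
real-representable matroids \cite{MNW}, although the proofs are
unrelated.

In Section~\ref{exchange} we start from a whiskered clutter, one of the
shellable clutters with a perfect matching of K\"onig type studied by
Morey, Reyes and Villarreal \cite{MRV}, and replace one of its minimal
vertex covers by its complement. Theorem~\ref{exchange-thm} says when the
resulting cuboid is minimally non-packing. The input need not be ideal,
but the output is. Corollary~\ref{powers} describes the powers of its edge
ideal. In Section~\ref{embedding} we encode an arbitrary clutter with the
packing property into an admissible input, by imposing extra conditions
on the vertex covers of a long odd cycle. The idea of adding constraints
to those of an odd cycle goes back to Cornu\'ejols and Novick \cite{CN}.

We do not settle the packing problem or the $\tau=2$ conjecture. All the
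clutters constructed here have covering number two. In
Section~\ref{three} we exclude covering number three for clutters without
cycles of length $3$ (Theorem~\ref{tau3}).

\section{Unmixed clutters with an exchanged vertex cover}\label{exchange}

Let $\C$ be a clutter on $V$ and let $w\colon V\to\N\cup\{\infty\}$ be a
weight, where $\N=\{0,1,2,\ldots\}$. Let $\tau_w(\C)$ be the least weight of
a vertex cover. A {\it $w$-packing\/} is a list of dependent sets,
repetitions allowed, in which each vertex $v$ occurs at most $w(v)$
times. Let $\nu_w(\C)$ be the supremum of the lengths of such lists. Then
$\nu_w\leq\tau_w$. Both numbers are $\infty$ if the empty set is an edge.

\begin{definition}
Let $\Omega$ be either $\{0,1,\infty\}$ or $\N\cup\{\infty\}$. We call $\C$
{\it $\Omega$-tight\/} if $\nu_w(\C)=\tau_w(\C)$ for all $w\in\Omega^V$.
\end{definition}

Giving a vertex weight $0$ amounts to deleting it, and giving it weight
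$\infty$ amounts to contracting it. So the first choice of $\Omega$ gives
the packing property and the second gives the max-flow min-cut property.
Infinite weights add nothing to the latter, because in testing whether
$\tau_w\geq k$ implies $\nu_w\geq k$ one may truncate $w$ at $k$.

We use two standard facts \cite{cornu-book}. By linear programming
duality, $\C$ is ideal if and only if for each $w\in\N^V$ there is an
integer $M\geq1$ with $\nu_{Mw}(\C)=M\tau_w(\C)$; every multiple of $M$ then
has the same property. By Lehman's theorem, a clutter with the packing
property is ideal. We also recall that the monomial with exponent vector
$w$ lies in $I(\C)^k$ if and only if $\nu_w(\C)\geq k$, and lies in
$I(\C)^{(k)}$ if and only if $\tau_w(\C)\geq k$.

A clutter $\D$ on $[g]=\{1,\ldots,g\}$ is {\it intersecting\/} if
$\tau(\D)\geq2$ and $\nu(\D)=1$. In this case every set
$[g]\setminus\{i\}$ is dependent and every edge has at least two
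vertices. Moreover $\tau(\D/i)\geq2$, since a vertex cover of $\D/i$ is a
vertex cover of $\D$.

\begin{definition}\label{defQ}
Let $\D$ be an intersecting clutter on $[g]$. For $A\subset[g]$ set
$$
F_A=\{x_i\,\vert\, i\in A\}\cup\{y_i\,\vert\, i\notin A\}.
$$
The cuboid $\Q(\D)$ has vertices $x_1,\ldots,x_g,y_1,\ldots,y_g$. Its edges
are $F_\emptyset$ and the sets $F_A$, where $A\neq[g]$ is dependent in $\D$.
\end{definition}

The following sets are vertex covers of $\Q(\D)$, for any $i\in[g]$ and any
vertex cover $B$ of $\D$:
\begin{equation}\label{covers}
\{x_i,y_i\},\qquad \{y_i\}\cup\{x_j\,\vert\, j\in B\},\qquad
\{y_1,\ldots,y_g\}.
\end{equation}

\begin{remark}
Write the minimal vertex covers of $\D$ in the variables $x_i$, regard
them as edges, and attach the whiskers $\{x_i,y_i\}$. This clutter is pure
shellable by \cite[Theorem~2.16]{MRV}, and its minimal vertex covers are
the sets $F_A$ with $A$ dependent. We obtain $\Q(\D)$ from this list by
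exchanging $F_{[g]}$ for $F_\emptyset$. The Alexander dual of $\Q(\D)$ is still
unmixed of height $g$, and the pairs $\{x_i,y_i\}$ still form a perfect
matching of K\"onig type.
\end{remark}

\begin{lemma}\label{basic}
Let $\D$ be intersecting and let $i\in[g]$. Then:
\begin{itemize}
\item[(a)] $\tau(\Q(\D))=2$ and $\nu(\Q(\D))=1$.
\item[(b)] $\D/i$ is a proper minor of $\Q(\D)$.
\item[(c)] If $\D/i$ has the K\"onig property, there are dependent sets
$P_i,P_i'\neq[g]$ with $P_i\cap P_i'=\{i\}$ and $P_i\cup P_i'=[g]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The edge $F_\emptyset$ avoids $x_i$, and $F_{[g]\setminus\{j\}}$ avoids
$y_i$ for $j\neq i$. Thus no single vertex is a cover and $\tau(\Q(\D))=2$.
Two edges $F_A,F_{A'}$ are disjoint only if $A,A'$ are complementary. This
cannot happen, because $F_{[g]}$ is not an edge and two dependent sets of
$\D$ always meet.

(b) Delete $y_i$, and contract $x_i$ and all $y_j$ with $j\neq i$. After
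identifying $x_j$ with $j$, the edges of this minor are the minimal sets
among the dependent sets of $\D/i$ other than $[g]\setminus\{i\}$. The
excluded set is not an edge of $\D/i$, since it would then be the only
edge, whereas $\tau(\D/i)\geq2$. So the minor is $\D/i$.

(c) There are two disjoint edges $L,L'$ of $\D/i$, and both are non-empty.
Take $P_i=L\cup\{i\}$ and $P_i'=[g]\setminus L$.
\end{proof}

Observe that each element of $[g]$ lies in exactly two of the sets $P_i$,
$P_i'$, $[g]\setminus\{i\}$. Hence each vertex of $\Q(\D)$ lies in exactly two
of the four edges
\begin{equation}\label{four}
F_\emptyset,\quad F_{P_i},\quad F_{P_i'},\quad F_{[g]\setminus\{i\}}.
\end{equation}

The next result shows that the weight $\mathbf{1}=(1,\ldots,1)$ accounts
for every failure of the equality $\nu_w=\tau_w$.

\begin{proposition}\label{key}
Let $\D$ be intersecting, let $\Q=\Q(\D)$, and let $w$ be a weight on $\Q$.
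Set $\alpha(j)=w(x_j)$. Assume that, for every $i$, the clutter $\D/i$ has
the K\"onig property and $\nu_\alpha(\D/i)=\tau_\alpha(\D/i)$. If $k$ is an
integer with
$$\nu_w(\Q)<k\leq\tau_w(\Q),$$
then all entries of $w$ are finite and positive, $k\geq2$, and
$\nu_{w-\mathbf{1}}(\Q)\geq k-2$.
\end{proposition}

\begin{proof}
Call a list $A_1,\ldots,A_k$ of subsets of $[g]$ {\it feasible\/} if each
$A_r$ is empty or dependent, and each vertex $v$ of $\Q$ lies in at most
$w(v)$ of the sets $F_{A_r}$. We allow $A_r=[g]$.

We first construct a feasible list. Set $d_j=\max\{0,k-w(y_j)\}$, and
choose $i$ so that $d=d_i$ is largest. If $d=0$, take $k$ empty sets.
Suppose $d>0$. The first two kinds of covers in (\ref{covers}) give
$d_j\leq\alpha(j)$ for all $j$, and $\tau_\alpha(\D/i)\geq d$. Take an
$\alpha$-packing of $\D/i$ of length $d$ and add $i$ to each of its sets.
Whenever an element $j$ occurs in fewer than $d_j$ of these $d$ sets, add
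it to further sets until it occurs in exactly $d_j$ of them. Finally
append $k-d$ empty sets. Now $x_j$ is used at most $\alpha(j)$ times and
$y_j$ at most $k-d_j\leq w(y_j)$ times, so the list is feasible.

Choose a feasible list in which the number $s$ of terms equal to $[g]$ is
least. Since $\nu_w(\Q)<k$, we have $s\geq1$, say $A_1=[g]$. Each $y_j$ is
used exactly $w(y_j)$ times, for otherwise we could replace $A_1$ by
$[g]\setminus\{j\}$. In particular $w(y_j)$ is finite. The last cover in
(\ref{covers}) now gives
$$
\sum_{r=1}^k(g-|A_r|)=\sum_{j=1}^gw(y_j)\geq k.
$$
The first summand on the left is zero, so some term, say $A_2$, misses at
least two elements of $[g]$. Let $j$ be one of them. If $A_2$ were
dependent, replacing $A_1,A_2$ by $[g]\setminus\{j\}$, $A_2\cup\{j\}$ would
lower $s$. Hence $A_2=\emptyset$.

If $s\geq2$, we could replace the three terms $[g],[g],\emptyset$ by $P_1$,
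$P_1'$, $[g]\setminus\{1\}$. This does not change how often any vertex is
used, and it lowers $s$. Hence $s=1$. If $w(x_j)=\infty$ for some $j$, we
could replace $A_1,A_2$ by $P_j,P_j'$, which increases the use of no vertex
except $x_j$, and obtain $s=0$. So $w$ is finite.

The sets $F_{A_1}$ and $F_{A_2}$ together use every vertex once. Thus
$w\geq\mathbf{1}$, and $F_{A_3},\ldots,F_{A_k}$ is a
$(w-\mathbf{1})$-packing of $\Q$.
\end{proof}

\begin{theorem}\label{exchange-thm}
For an intersecting clutter $\D$ on $[g]$ the following are equivalent:
\begin{itemize}
\item[(a)] $\D/i$ has the packing property for all $i$.
\item[(b)] $\Q(\D)$ is minimally non-packing.
\item[(c)] $\Q(\D)$ is ideal and minimally non-packing.
\end{itemize}
Furthermore, all proper minors of $\Q(\D)$ have the max-flow min-cut
property if and only if all the clutters $\D/i$ have it.
\end{theorem}

\begin{proof}
Set $\Q=\Q(\D)$. Suppose that all $\D/i$ are $\Omega$-tight. By
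Proposition~\ref{key}, $\nu_w(\Q)=\tau_w(\Q)$ for every $\Omega$-valued weight
$w$ with an entry equal to $0$ or $\infty$. This means that all proper minors
of $\Q$ are $\Omega$-tight. The converse follows from
Lemma~\ref{basic}(b). Together with Lemma~\ref{basic}(a), this proves the
last assertion and the equivalence of (a) and (b).

It remains to show that (a) makes $\Q$ ideal. Let $w$ be a finite weight,
let $\alpha(j)=w(x_j)$, and set $k=\tau_w(\Q)$. Each $\D/i$ is ideal by
Lehman's theorem, so there is $M\geq1$ with
$\nu_{M\alpha}(\D/i)=\tau_{M\alpha}(\D/i)$ for all $i$. By
Proposition~\ref{key}, either $\nu_{Mw}(\Q)=Mk$, or there is an
$(Mw-\mathbf{1})$-packing of length $Mk-2$. In the second case, two copies
of this packing and the four edges in (\ref{four}) form a $2Mw$-packing of
length $2Mk$. Hence $\Q$ is ideal.
\end{proof}

\begin{corollary}\label{powers}
Let $\D$ be intersecting and suppose that all $\D/i$ have the max-flow
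min-cut property. Let $J$ be the edge ideal of $\Q(\D)$ in
$R=K[x_1,\ldots,x_g,y_1,\ldots,y_g]$, where $K$ is a field. Let $z$ be the
product of the variables and $\mathfrak{m}$ the ideal they generate. Then
for all $k\geq2$,
$$
J^{(k)}=\overline{J^k}=J^k+zJ^{k-2}
\quad\mbox{and}\quad
{\rm Ass}(R/J^k)={\rm Min}(J)\cup\{\mathfrak{m}\}.
$$
\end{corollary}

\begin{proof}
Proposition~\ref{key} gives $J^{(k)}\subset J^k+zJ^{k-2}$. By (\ref{four}) we
have $z^2\in J^4$, so $J^k+zJ^{k-2}$ is contained in the integral closure
$\overline{J^k}$. The latter is contained in $J^{(k)}$, which is integrally
closed. This proves the first formula.

By Theorem~\ref{exchange-thm}, inverting any variable makes $J$ normally
torsion-free. So $\mathfrak{m}$ is the only possible embedded prime of $J^k$,
and it suffices to see that $z(y_1\cdots y_g)^{k-2}\notin J^k$. This monomial
has degree $kg$. If it were in $J^k$, it would be the product of $k$
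generators, corresponding to sets $A_1,\ldots,A_k$ in which each element of
$[g]$ occurs exactly once. At most one of these sets is non-empty, because
$\D$ is intersecting. That set would be $[g]$, which is excluded.
\end{proof}

We record a large supply of clutters with the max-flow min-cut property.
Their Alexander duals are cuboids of sets of the kind studied in
\cite{resistant}.

\begin{lemma}\label{codes}
Let $m\geq2$ and let $\mathcal{T}$ be any family of subsets of $[m]$ of even
size. The clutter whose edges are the pairs $\{x_i,y_i\}$, $i\in[m]$, and the
sets $F_A$, $A\in\mathcal{T}$, has the max-flow min-cut property.
\end{lemma}

\begin{proof}
Let $w$ be a finite weight and set $\mu_i=\min\{w(x_i),w(y_i)\}$. Pack $\mu_i$
copies of the $i$th pair. Choose $A$ so that $F_A$ contains a vertex of
largest weight from each pair. The complement of $F_A$ has weight
$\sum_i\mu_i$ and meets every $F_{A'}$ with $A'\neq A$. If
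$A\notin\mathcal{T}$, it is a vertex cover and we are done.

If $A\in\mathcal{T}$, choose $j$ so that $\delta=|w(x_j)-w(y_j)|$ is least,
and add $\delta$ copies of $F_A$ to the packing. The symmetric difference
$A'=A\triangle\{j\}$ has odd size. So the complement of $F_{A'}$ is a vertex
cover, and its weight is $\sum_i\mu_i+\delta$.
\end{proof}

\begin{example}
If $\D$ is a triangle, then $\Q(\D)=Q_6$. If $\D$ has edges
$\{1,2\},\ldots,\{1,g\}$ and $\{2,\ldots,g\}$, we recover the known cuboids of
the sets $R_{k,1}$ of \cite{cuboids,resistant}. Now let $\D$ be the clutter
of lines of the Fano plane. Each $\D/i$ consists of three disjoint pairs
and four transversals, any two of which differ in two pairs. By
Lemma~\ref{codes} and Theorem~\ref{exchange-thm}, $\Q(\D)$ is an ideal
minimally non-packing clutter on $14$ vertices. Notice that the deletions
of the Fano plane are copies of $Q_6$. The theorem asks nothing of the
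deletions of $\D$.
\end{example}

\section{Clutters with the packing property and odd cycles}\label{embedding}

Throughout this section $\C$ is a clutter on $[n]$, with $n\geq1$. Arrange
$3n+1$ vertices in the cyclic order
$$
c_1,\,a_1,\,b_1,\ c_2,\,a_2,\,b_2,\ \ldots,\ c_n,\,a_n,\,b_n,\ c_{n+1}.
$$
Join $a_t$ to $b_t$ by a path of length two with a new middle vertex $m_t$.
Join each of the other $2n+1$ consecutive pairs
$$
(c_t,a_t),\qquad (b_t,c_{t+1}),\qquad (c_{n+1},c_1)
$$
by a path of length three with two new inner vertices. We call these
paths of length three {\it links}. The result is a cycle $Z$ of odd length
$8n+3$.

\begin{definition}\label{defD}
The clutter $\D(\C)$ on $V(Z)$ consists of the minimal sets $A$ such that:
\begin{itemize}
\item[($\mathrm{d}_1$)] $A$ is a vertex cover of the cycle $Z$;
\item[($\mathrm{d}_2$)] $A$ contains some $c_t$, or contains some pair
$\{a_t,b_t\}$, or the set $\{t\,\vert\, a_t\in A\}$ is dependent in $\C$.
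\end{itemize}
\end{definition}

Both conditions pass to supersets, so they describe the dependent sets of
$\D(\C)$.

\begin{lemma}\label{contains}
The clutter $\D(\C)$ is intersecting, and $\C$ is a minor of $\D(\C)/m_1$.
\end{lemma}

\begin{proof}
A vertex cover of an odd cycle has more than half of its vertices, so any
two edges of $\D(\C)$ meet. The complement of a single vertex satisfies
($\mathrm{d}_1$) and contains $c_1$ or $c_2$, so it is dependent. Hence
$\tau(\D(\C))\geq2$.

Contract all $m_t$ and the inner vertices of all links. These vertices
cover $Z$, so ($\mathrm{d}_1$) becomes automatic. Then delete all $c_t$ and
all $b_t$. What remains of ($\mathrm{d}_2$) defines a copy of $\C$ on
$a_1,\ldots,a_n$.
\end{proof}

\begin{proposition}\label{tight}
If $\C$ is $\Omega$-tight, then $\D(\C)/v$ is $\Omega$-tight for every vertex
$v$ of $Z$.
\end{proposition}

\begin{proof}
Write $\D=\D(\C)$. Let $w$ be an $\Omega$-valued weight with $w(v)=\infty$, and
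let $k$ be an integer with $1\leq k\leq\tau_w(\D)$. We must find a
$w$-packing of length $k$. Set $u(p)=\min\{w(p),k\}$ for $p\in V(Z)$. Each
edge of the cycle is a vertex cover of $\D$, so
\begin{equation}\label{adjacent}
u(p)+u(q)\geq k\quad\mbox{whenever $p,q$ are adjacent in }Z.
\end{equation}
Let $\Lambda=\mathbb{Z}/k\mathbb{Z}$. We shall choose sets $S(p)\subset\Lambda$
with $|S(p)|\leq u(p)$ so that
$$A_r=\{p\in V(Z)\,\vert\, r\in S(p)\}$$
is dependent for every $r\in\Lambda$. Condition ($\mathrm{d}_1$) for all $A_r$
says that $S(p)\cup S(q)=\Lambda$ for adjacent $p,q$.

Call two subsets of $\Lambda$ {\it opposite\/} if they are disjoint or their
union is $\Lambda$. We need two observations.

(i) If $U,C$ are opposite and $|U|\leq\ell\leq k$, then $U$ is contained in a
set of size $\ell$ opposite to $C$. Indeed, enlarge $U$ one element at a time,
using elements outside $C$ as long as there are any.

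(ii) Let $p,q,q',p'$ be the consecutive vertices of a link, and suppose
that $S(p),S(p')$ have been chosen, of sizes $u(p),u(p')$. If these sets are
opposite, or if $v$ lies on the link, then $S(q),S(q')$ can be chosen so
that ($\mathrm{d}_1$) holds along the link.

To prove (ii), start with $S(q)=\Lambda\setminus S(p)$ and
$S(q')=\Lambda\setminus S(p')$. By (\ref{adjacent}) these sets are not too
large, and they take care of the two outer edges. If $S(p),S(p')$ are
disjoint, the middle edge is taken care of too. If
$S(p)\cup S(p')=\Lambda$, then $S(q),S(q')$ are disjoint, and since
$u(q)+u(q')\geq k$ we can distribute the remaining elements of $\Lambda$ between
them. This includes the case $v\in\{p,p'\}$, where $S(v)=\Lambda$. Finally,
if $v\in\{q,q'\}$, enlarge $S(v)$ to $\Lambda$. This proves (ii).

Now set
$$
\mu_t=\min\{u(a_t),u(b_t)\},\qquad
\sigma=\sum_{t=1}^{n+1}u(c_t)+\sum_{t=1}^n\mu_t.
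$$
We claim that there are subsets $C_1,\ldots,C_{n+1}$ and $M_t\subset U_t$,
$t\in[n]$, of $\Lambda$ with the following properties:
\begin{itemize}
\item[(1)] $|C_t|=u(c_t)$, $|U_t|\leq u(a_t)$ and $|M_t|\leq\mu_t$, and
$|M_t|=\mu_t$ unless $v=m_t$.
\item[(2)] The pairs $(C_t,U_t)$, $(M_t,C_{t+1})$, $(C_{n+1},C_1)$, which
correspond to the links, are opposite, except possibly for one link
containing $v$.
\item[(3)] Each $r\in\Lambda$ lies in some $C_t$, or lies in some $M_t$, or
$\{t\,\vert\, r\in U_t\}$ is dependent in $\C$.
\end{itemize}

Granting the claim, put $S(c_t)=C_t$ and $S(m_t)=\Lambda\setminus M_t$. Then
$|S(m_t)|\leq u(m_t)$ by (1) and (\ref{adjacent}). Enlarge $U_t$ to a set
$S(a_t)$ of size $u(a_t)$, and $M_t$ to a set $S(b_t)$ of size $u(b_t)$. By (i)
we can do this so that the opposite pairs in (2) remain opposite.
Condition ($\mathrm{d}_1$) holds on the paths $a_t,m_t,b_t$, and by (ii) we can
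complete the choice on the links. Condition ($\mathrm{d}_2$) follows from (3).
So only the claim remains to be proved.

Case (I): $\sigma\geq k$ and $v$ lies on a link. Cut the cyclic sequence
$$C_1,M_1,C_2,M_2,\ldots,M_n,C_{n+1}$$
at this link. In the resulting linear order choose the sets to be
intervals of $\mathbb{Z}/k\mathbb{Z}$, of the sizes $u(c_t)$ and $\mu_t$, each
starting immediately after the previous one ends. Consecutive intervals
are opposite, and together the intervals cover $\Lambda$ because
$\sigma\geq k$. Set $U_t=M_t$ for all $t$.

Case (II): $\sigma\geq k$ and $v=m_j$. Omit $M_j$ from the cyclic sequence and
lay out the other sets, from $C_{j+1}$ round to $C_j$, as in Case (I). Let
$M_j$ be the set of elements left uncovered. It is disjoint from $C_j$ and
$C_{j+1}$, and
$$|M_j|=\max\{0,k-(\sigma-\mu_j)\}\leq\mu_j.$$
Again set $U_t=M_t$ for all $t$.

Case (III): $\sigma<k$. Then $u(c_t)=w(c_t)$ and
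$\mu_t=\min\{w(a_t),w(b_t)\}$ for all $t$. Choose the sets $C_t$ and $M_t$
pairwise disjoint, of sizes $u(c_t)$ and $\mu_t$, and let $T$ be the set of the
remaining $k-\sigma$ elements of $\Lambda$. Define a weight on $\C$ by
$$w'(t)=w(a_t)-\mu_t.$$
It is $\Omega$-valued for either choice of $\Omega$.

Let $B$ be a vertex cover of $\C$. Take all $c_t$, the vertices $a_t$ with
$t\in B$, and a vertex of least weight in $\{a_t,b_t\}$ for each $t\notin B$.
By ($\mathrm{d}_2$) this is a vertex cover of $\D$, and its weight is
$\sigma+w'(B)$. Thus $\tau_{w'}(\C)\geq k-\sigma$. Since $\C$ is $\Omega$-tight,
it has a $w'$-packing $(L_r)_{r\in T}$. Set
$$U_t=M_t\cup\{r\in T\,\vert\, t\in L_r\}.$$
Then $|U_t|\leq\min\{w(a_t),k\}=u(a_t)$, all pairs in (2) are disjoint, and
(3) holds. This proves the claim.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{universal}
Let $\C$ be a clutter on $n\geq1$ vertices. The following conditions are
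equivalent:
\begin{itemize}
\item[(a)] $\C$ has the packing property.
\item[(b)] $\C$ is a proper minor of an ideal minimally non-packing
clutter.
\item[(c)] $\C$ is a proper minor of an ideal minimally non-packing
cuboid $\Q$ on $16n+6$ vertices.
\end{itemize}
If $\C$ has the max-flow min-cut property, then $\Q$ can be chosen so
that all its proper minors have this property.
\end{theorem}

\begin{proof}
The implications (c) $\Rightarrow$ (b) $\Rightarrow$ (a) hold by definition.
Assume (a) and set $\Q=\Q(\D(\C))$, a cuboid on $2(8n+3)$ vertices. By
Lemmas~\ref{contains} and \ref{basic}(b), $\C$ is a proper minor of $\Q$. The
remaining assertions follow from Proposition~\ref{tight} and
Theorem~\ref{exchange-thm}.
\end{proof}

In particular, a minor-closed class that contains the proper minors of
all ideal minimally non-packing cuboids contains every clutter with the
packing property. So the conjecture of Conforti and Cornu\'ejols is
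equivalent to its special case for these proper minors. In algebraic
terms the theorem reads as follows.

\begin{corollary}
Every normally torsion-free square-free monomial ideal in $n$ variables
is obtained, by setting variables equal to $0$ or $1$, from a square-free
monomial ideal $J$ in $16n+6$ variables such that:
\begin{itemize}
\item[(a)] $J$ is generated in degree $8n+3$, and all its proper minors
are normally torsion-free.
\item[(b)] $J^{(k)}=\overline{J^k}=J^k+zJ^{k-2}\neq J^k$ for all $k\geq2$,
where $z$ is the product of the variables.
\end{itemize}
\end{corollary}

\begin{proof}
Take the edge ideal of $\Q(\D(\C))$ and apply Theorem~\ref{universal} and
Corollary~\ref{powers}.
\end{proof}

\begin{corollary}\label{count}
Let $f(N)$ be the number of isomorphism classes of ideal minimally
non-packing clutters on at most $N$ vertices. For all large $N$,
$$
N/32-4\leq\log_2\log_2f(N)\leq N+1.
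$$
\end{corollary}

\begin{proof}
The upper bound holds for the number of all families of sets. Let
$m=\lfloor(N-6)/32\rfloor$. Lemma~\ref{codes} gives $2^{2^{m-1}}$ clutters with
the max-flow min-cut property on a fixed set of $2m$ vertices. The
corresponding cuboids $\Q(\D(\C))$ have a common vertex set of size
$32m+6\leq N$. They are distinct, since $\C$ is recovered from $\Q(\D(\C))$ by a
fixed sequence of deletions and contractions. Hence
$f(N)\geq2^{2^{m-1}}/N!$, which is at least $2^{2^{m-2}}$ for large $N$.
Finally $m-2\geq N/32-4$.
\end{proof}

\section{Covering number three and cycles of length three}\label{three}

A clutter has a {\it cycle of length $3$\/} if there are three vertices and
three edges such that each of the vertices lies in exactly two of the
edges and each of the edges contains exactly two of the vertices. If $\C$
has no such cycle, then it satisfies an ordering condition similar to the
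one in \cite[Theorem~2.12]{MRV}:
\begin{itemize}
\item[($*$)] If $L,L',N$ are edges and some vertex $v\in L\cap L'$ is not in
$N$, then one of $N\cap L$ and $N\cap L'$ contains the other.
\end{itemize}
Indeed, otherwise $v$ and a vertex from each of the two differences would
give a cycle of length $3$.

General necessary conditions on a counterexample to the $\tau=2$
conjecture are given in \cite{CGM,KS}. The proof below starts from the
observation of \cite{CGM} that deleting the vertices of an edge lowers the
covering number of a minimally non-packing clutter by at least two. It
also uses edges that overlap in a single vertex, as in Guenin's proof of
Seymour's theorem \cite{guenin}.

\begin{theorem}\label{tau3}
Let $\C$ be a minimally non-packing clutter with $\tau(\C)=3$. If $\C$ has
no cycles of length $3$, then $\C$ is not ideal.
\end{theorem}

\begin{proof}
Fix a vertex $v$. Since $\C/v$ has the K\"onig property and covering number
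at least $3$, there are edges $L_1,L_2,L_3$ of $\C$ such that the sets
$L_i\setminus\{v\}$ are pairwise disjoint. At least two of the $L_i$ contain
$v$, because $\nu(\C)\leq2$. Suppose all three do. The minor $\C\setminus v$ has
covering number at least $2$, so it has two disjoint edges. By ($*$), each of
them meets at most one $L_i$. Some $L_i$ is then disjoint from both, a
contradiction. So we may assume
$$
L_1\cap L_2=\{v\},\qquad L_3\cap(L_1\cup L_2)=\emptyset.
$$
We denote $L_3$ by $L^v$.

For $i=1,2$, the minor obtained by deleting the vertices of $L_i$ has the
edge $L_3$, and has no two disjoint edges. By the K\"onig property there
is a vertex $p_i\in L_3$ that lies in every edge disjoint from $L_i$. By
($*$), an edge avoiding $v$ is disjoint from $L_1$ or from $L_2$. Hence
$$B^v=\{v,p_1,p_2\}$$
is a vertex cover. As $\tau(\C)=3$, we have $p_1\neq p_2$ and
$|B^v\cap L^v|=2$.

We claim that $|B^v\cap L^q|=1$ for every vertex $q\neq v$. Suppose that this
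intersection has at least two elements. There are edges $N,N'$ disjoint
from $L^q$ with $N\cap N'=\{q\}$. Both meet $B^v\setminus L^q$, which has at most
one element, so $B^v\setminus L^q=\{q\}$. By symmetry assume $q=p_1$. Then $N$
and $N'$ avoid $p_2$, so both meet $L_2$. Since $q\notin L_2$, condition ($*$)
shows that $N\cap N'$ meets $L_2$, which is impossible. This proves the claim.

Thus the square matrix $(|B^v\cap L^q|)$ has $2$ on the diagonal and $1$
elsewhere. It is non-singular, so the incidence vectors of the sets $B^v$
form a basis of $\mathbb{R}^V$.

Suppose that $\C$ is ideal. Then there are numbers $\lambda_L\geq0$, indexed by
the edges, with sum $3$ and with total at most $1$ at each vertex. For every
$v$,
$$
3=\sum_L\lambda_L\leq\sum_L\lambda_L|L\cap B^v|\leq|B^v|=3.
$$
So an edge $L$ with $\lambda_L>0$ meets every $B^v$ exactly once. Its incidence
vector and the vector $(1/3,\ldots,1/3)$ have the same inner products with a
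basis, and therefore coincide. This is a contradiction.
\end{proof}

\end{document}
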